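# Canonical models for holomorphic iteration without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the canonical Kobayashi hyperbolic semi-model of a holomorphic self-map under a local non-collapsing condition along orbits. The condition holds for every self-map of every convex domain without complex lines. An example shows that it cannot simply be omitted. For hyperbolic self-maps of convex domains of finite type, the model is a diagonal linear automorphism of a weighted homogeneous polynomial domain. We also determine, on every complex manifold, exactly which Valiron equations are solvable.

## 1. Introduction

Manifolds are connected unless stated otherwise. We write $\mathbb D$ for the unit disc, $\mathbb B$ for the unit ball of $\mathbb C^q$, and $\mathbb H=\{\operatorname{Re}\zeta>0\}$. The Kobayashi pseudodistance and pseudometric of $X$ are $k_X$ and $\kappa_X$, normalized by $k_{\mathbb H}(1,t)=|\log t|$. Open $k_X$-balls are denoted $B_X(p,r)$.

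Let $f:X\to X$ be holomorphic, with $\dim X=q$. A *semi-model* for $f$ is a triple $(Z,\ell,\tau)$, where $Z$ is a complex manifold, $\ell:X\to Z$ is holomorphic, $\tau\in\operatorname{Aut}Z$, and
$$\ell\circ f=\tau\circ\ell,\qquad \bigcup_{n\ge0}\tau^{-n}\ell(X)=Z.$$
It is *canonical* if $Z$ is Kobayashi hyperbolic and, for every semi-model $(\Lambda,h,\varphi)$ with $\Lambda$ hyperbolic, there is a holomorphic $g:Z\to\Lambda$ with $g\circ\ell=h$ and $g\circ\tau=\varphi\circ g$. Such a $g$ is unique and surjective. The *divergence rate*
$$c(f)=\lim_n \frac{k_X(x,f^nx)}n=\inf_{n\geq 1}\frac{k_X(x,f^nx)}n$$
does not depend on $x$. The map $f$ is *hyperbolic* if $c(f)>0$.

### Previous results

Arosio and Bracci [AB] constructed the canonical semi-model when $f$ is univalent on an absorbing hyperbolic domain $A$ that is *cocompact*, meaning that $A/\operatorname{Aut}A$ is compact. For a univalent hyperbolic self-map of the ball, their main theorem says that $\tau$ is a hyperbolic automorphism of a ball with the same dilation, and that $\ell$ has a $K$-limit at the Denjoy–Wolff point. This solves the Valiron equation $\Theta\circ f=e^{c(f)}\Theta$.

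To my knowledge, the strongest extensions are the following.

- Arosio [Ar] removed univalence on cocompact hyperbolic manifolds.
- Arosio and Gumenyuk [AG] solved the Valiron equation on the polydisc.
- Altavilla, Arosio and Guerini [AAG] treated bounded domains whose squeezing function tends to $1$ along an orbit. They obtained a linear model for hyperbolic self-maps of $C^3$ strongly convex domains. They point out that strong convexity is essential to their proof, and that on weakly convex domains the model need not be a ball.

In related work, Fornæss and Pal [FP] described the local structure of increasing unions of uniformly squeezing domains.

### New results

An *$\varepsilon$-chart at $p\in X$* is a holomorphic map $\phi:\mathbb B\to X$ with $\phi(0)=p$ and
$$k_X(\phi(a),\phi(b))\ge\varepsilon|a-b|\qquad(a,b\in\mathbb B).$$
Let $b_X(p)$ be the supremum of the $\varepsilon>0$ for which one exists, or $0$ if there is none. Call $f$ **non-collapsing** if there is a sequence $n_j\to\infty$ such that
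$$\liminf_j b_X(f^{n_j}x)>0\quad\text{for every }x\in X.$$

**Theorem A.** *Every non-collapsing holomorphic self-map $f$ of a complex manifold $X$ has a canonical semi-model $(Z,\ell,\tau)$, and*
$$\ell^*k_Z=\lim_n (f^n)^*k_X,\qquad \ell^*\kappa_Z=\lim_n(f^n)^*\kappa_X,\qquad c(\tau)=c(f).\tag{1}$$
*If $\inf b_X>0$, then $Z$ is complete hyperbolic.*

The hypothesis holds in each of the following cases.

1. *$X$ is hyperbolic and cocompact.* In a hyperbolic manifold, $k_X$ locally dominates a multiple of the Euclidean distance. So $b_X$ is locally bounded below, and it is invariant under automorphisms.

2. *The squeezing function is bounded below, or tends to $1$ along a subsequence of one orbit.* Let $F:X\to\mathbb B$ be injective and holomorphic, with $F(p)=0$ and $F(X)\supset s\mathbb B$. If $\varepsilon=s-\tanh(k_X(p,p')/2)>0$, then $a\mapsto F^{-1}(F(p')+\varepsilon a)$ is an $\varepsilon$-chart at $p'$. The squeezing function is bounded below on every convex or $\mathbb C$-convex domain without complex lines [KZ, NA].

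3. *$X$ has bounded intrinsic geometry in Zimmer's sense.* Such a domain has uniformly bi-Lipschitz holomorphic charts for a metric comparable to $\kappa_X$ [Z2, Theorems 5.1 and 7.3]. This includes all smoothly bounded pseudoconvex domains of finite type in $\mathbb C^2$.

Together with Remark 3, Theorem A therefore contains the existence statements for canonical semi-models in [AB, Ar, AAG].

Let $C_X$ be the Carathéodory pseudodistance, and put
$$\gamma(f)=\lim_n \frac{C_X(x,f^nx)}n=\inf_{n\ge1}\frac{C_X(x,f^nx)}n\le c(f).$$

**Theorem B.** *Let $f$ be any holomorphic self-map of any complex manifold $X$, and let $\mu>0$. The equation $\Theta\circ f=\mu\Theta$ has a holomorphic solution $\Theta:X\to\mathbb H$ if and only if $|\log\mu|\le\gamma(f)$. If $\mu=e^{c(f)}>1$, then every solution satisfies $\bigcup_{n\ge0}\mu^{-n}\Theta(X)=\mathbb H$.*

**Theorem C.** *Let $D\subset\mathbb C^q$ be a convex domain without complex lines, and let $f:D\to D$ be holomorphic. Then $f$ has a canonical semi-model satisfying (1). As $D$ and $f$ vary, the bases that occur are, up to biholomorphism, exactly the holomorphic retracts of such domains. If $f$ is hyperbolic, it has a semi-model $(\mathbb H,\Theta,\zeta\mapsto e^{c(f)}\zeta)$.*

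No boundedness, boundary regularity or univalence is assumed here. In finite type we obtain an explicit model, with boundary behaviour as in the main theorem of [AB].

**Theorem D.** *Let $D\subset\mathbb C^q$ be a bounded convex domain with $C^\infty$ boundary of finite type. Let $f:D\to D$ be hyperbolic and put $\lambda=e^{-c(f)}$. Let $\xi\in\partial D$ be the common limit of the orbits, and let $(1,m_1,\dots,m_{q-1})$ be the multitype at $\xi$. After renumbering the $m_i$, the canonical semi-model is*
$$Z=\{(z,w)\in\mathbb C\times\mathbb C^\nu:\operatorname{Re}z>Q(w)\},$$
$$\tau(z,w)=(\lambda z,\lambda^{1/m_1}e^{i\theta_1}w_1,\dots,\lambda^{1/m_\nu}e^{i\theta_\nu}w_\nu).$$
*Here $0\le\nu\le q-1$, the $\theta_i$ are real, and $Q\ge0$ is a plurisubharmonic polynomial with $Q(t^{1/m_1}w_1,\dots,t^{1/m_\nu}w_\nu)=tQ(w)$ for $t>0$. Moreover, $K\text{-}\lim_{x\to\xi}\ell(x)=0$.*

The $K$-limit is taken along sequences at bounded Kobayashi distance from the inner normal segment at $\xi$. In the ball this is convergence within Korányi regions.

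**Theorem E.** *There is a bounded, contractible, complete hyperbolic domain in $\mathbb C^2$ with a univalent hyperbolic self-map that has no canonical semi-model.*

### Methods

The quotient of the direct limit is taken from [Ar]. The limiting retraction goes back to Fornæss and Sibony [FS], and a local form appears in [FP]. Under our hypothesis this retraction is only local, so it does not show that the quotient is hyperbolic. We prove hyperbolicity by lifting discs approximately, using a Newton iteration for a nonlinear Cousin problem.

Theorem B adapts the resolvent argument of Krein–Rutman theory. Theorem D combines scaling, Julia's lemma and Cartan's averaging. Scaling along the normal was used to study boundary behaviour in these domains in [AF].

## 2. Gluing discs

An $\varepsilon$-chart $\phi$ at $p$ is injective, hence biholomorphic onto an open set. For $0<s<1$,
$$B_X(p,\varepsilon s)\subset\phi(s\mathbb B),\tag{2}$$
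because the left side is connected and misses the boundary $\phi(s\,\partial\mathbb B)$ of the right side.

Let $U_0,\dots,U_N$ be open discs covering $\overline{\mathbb D}$, with $0\in U_0$, and put $D_i=U_i\cap\mathbb D$. The norm of a family of functions is its supremum over all indices and points.

**Lemma 1.** *There is $C\ge1$, depending only on the cover, with the following property. Let $E_{ik}:D_i\cap D_k\to\mathbb C^q$ be bounded and holomorphic, with $|E_{il}-E_{ik}-E_{kl}|\le\eta\|E\|$ on triple intersections, where $0\le\eta\le1$. Then there are holomorphic $v_i:D_i\to\mathbb C^q$ with*
$$\|v\|\le C\|E\|,\qquad |E_{ik}-v_i+v_k|\le C\eta\|E\|,\qquad v_0(0)=v_0'(0)=0.$$

*Proof.* Take a smooth partition of unity $(\theta_l)$ near $\overline{\mathbb D}$, with $\theta_l$ compactly supported in $U_l$. On $D_i$ put $t_i=\sum_l\theta_lE_{il}$ and $\omega_i=\bar\partial t_i$. Then
$$t_i-t_k-E_{ik}=\sum_l\theta_l(E_{il}-E_{ik}-E_{kl}).$$
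Both this expression and its $\bar\partial$-derivative $\omega_i-\omega_k$ are $O(\eta\|E\|)$. Hence $\omega=\sum_k\theta_k\omega_k$ is $O(\|E\|)$ on $\mathbb D$, and $\omega_i-\omega=O(\eta\|E\|)$ on $D_i$.

The Cauchy transform $\mathcal C_U$ of an open set $U\subset\mathbb D$ solves $\bar\partial$ on $U$ and is bounded in the supremum norm. So
$$v_i=t_i-\mathcal C_{\mathbb D}\omega-\mathcal C_{D_i}(\omega_i-\omega)$$
is holomorphic and satisfies both estimates. Finally, subtract from every $v_i$ the first-order Taylor polynomial of $v_0$ at $0$. ∎

**Lemma 2.** *For $j\in\mathbb N$, let $\phi_i^j$ be $\varepsilon_i$-charts in $X$, and let $s_i^j:U_i\to B_X(\phi_i^j(0),\varepsilon_i/4)$ be holomorphic. Suppose that $k_X(s_i^j,s_k^j)\to0$ pointwise on $U_i\cap U_k$ as $j\to\infty$. Then, along a subsequence, there are holomorphic maps $\psi^j:\mathbb D\to X$ with the same 1-jet at $0$ as $s_0^j$, such that $k_X(\psi^j,s_i^j)\to0$ pointwise on $D_i$.*

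*Proof.* We may shrink the discs slightly, since the conclusion for the original discs then follows from the triangle inequality. By equicontinuity, we may thus assume that $k_X(s_i^j,s_k^j)\to0$ uniformly.

By (2), $a_i^j=(\phi_i^j)^{-1}\circ s_i^j$ takes values in $\frac14\mathbb B$. Again by (2), there is $r>0$ such that, for large $j$,
$$T_{ik}^j(\zeta,v)=(\phi_i^j)^{-1}\phi_k^j\big(a_k^j(\zeta)+v\big)-a_i^j(\zeta)$$
is defined for $\zeta\in U_i\cap U_k$ and $|v|<r$. These maps are uniformly bounded, so along a subsequence they converge to maps $T_{ik}$. The limits satisfy $T_{ik}(\zeta,0)=0$ and $T_{ii}(\zeta,v)=v$, and for small $v$,
$$T_{ik}(\zeta,T_{kl}(\zeta,v))=T_{il}(\zeta,v).$$
Thus $\partial_vT_{ik}(\zeta,0)$ is a holomorphic cocycle of invertible matrices. Holomorphic vector bundles on open Riemann surfaces are trivial [Fo, §30]. So this cocycle equals $H_iH_k^{-1}$ for holomorphic $H_i:U_i\to GL_q(\mathbb C)$.

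Shrink the discs and $r$ again, so that the $H_i^{\pm1}$ are bounded and the convergence is uniform. Define
$$\Phi_i^j(\zeta,v)=\phi_i^j\big(a_i^j(\zeta)+H_i(\zeta)v\big),\qquad R_{ik}^j(\zeta,v)=H_i^{-1}T_{ik}^j(\zeta,H_kv)-v.$$
Suppressing $\zeta$ and $j$, we have
$$\Phi_k(v)=\Phi_i(v+R_{ik}(v)).\tag{3}$$

Take $C$ from Lemma 1 for the final cover, and set $\eta=1/(4C)$. The limit of $R_{ik}^j$ is $O(|v|^2)$. So there is $r_1>0$ such that, for large $j$:

- $\Phi_i$ is defined and injective on $|v|<10r_1$;
- on $|v|\le3r_1$, identity (3) holds and $R_{ik}$ is $\eta$-Lipschitz in $v$;
- $\mu_j:=\|R^j(\cdot,0)\|$, which tends to $0$, satisfies $2C\mu_j\le r_1$.

For holomorphic $u_i:D_i\to\mathbb C^q$ with $\|u\|\le r_1$, put
$$E_{ik}(u)=u_k+R_{ik}(u_k)-u_i.$$
Then $\Phi_k(u_k)=\Phi_i(u_i+E_{ik})$ and $|u_i+E_{ik}|\le3r_1$. Express $\Phi_l(u_l)$ in the chart $\Phi_i$ in two ways: directly, and through $\Phi_k$. Injectivity gives
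$$E_{il}-E_{ik}-E_{kl}=R_{ik}(u_k+E_{kl})-R_{ik}(u_k).$$
The right side is bounded by $\eta\|E\|$, so Lemma 1 provides $v$. If $\|u+v\|\le r_1$, then
$$\|E(u+v)\|\le C\eta\|E(u)\|+\eta\|v\|\le\tfrac12\|E(u)\|.$$

Start from $u=0$, where $\|E\|\le\mu_j$, and iterate. The corrections have total norm at most $2C\mu_j\le r_1$, so every step is allowed. The limit $u$ satisfies $E(u)=0$, $\|u\|\le2C\mu_j$ and $u_0(0)=u_0'(0)=0$. The maps $\Phi_i^j(\zeta,u_i(\zeta))$ therefore glue to the required $\psi^j$. ∎

## 3. Proof of Theorem A

**Step 1: a metric space.** On $X\times\mathbb N$ consider the pseudodistance
$$d((x,n),(y,m))=\lim_{j\to\infty}k_X(f^{j-n}x,f^{j-m}y).$$
The sequence on the right is non-increasing. Let $(Z,d)$ be the associated metric space, and let $\ell_n(x)$ be the class of $(x,n)$.

Each $\ell_n$ is 1-Lipschitz, and $\ell_n=\ell_{n+1}\circ f$. So $Z$ is the increasing union of the sets $\ell_n(X)$, and it is connected and separable. The formula $\tau\ell_n=\ell_nf$ defines an isometry of $Z$, with inverse given by $\tau^{-1}\ell_n=\ell_{n+1}$. Put $\ell=\ell_0$.

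**Step 2: local structure.** Fix $x\in X$ and put $z_0=\ell(x)$. For some $\varepsilon>0$ and all large $j$ there are $\varepsilon$-charts $\phi_j$ at $f^{n_j}x$. Let $W$ be the open $d$-ball of radius $\varepsilon/2$ about $z_0$.

By (2) and monotone convergence, $\phi_j^{-1}\circ f^{n_j-n}$ is defined on any given compact subset of $\ell_n^{-1}(W)$ for large $j$, with values in $\frac12\mathbb B$. Along a subsequence, used only in this step, these maps converge for every $n$ to holomorphic maps $\chi_n$. We have
$$\varepsilon|\chi_n(y)-\chi_m(y')|\le d(\ell_ny,\ell_my')\le k_{\mathbb B}(\chi_n(y),\chi_m(y')).\tag{4}$$
Hence $\chi_n=\chi\circ\ell_n$, where $\chi$ is a homeomorphism of $W$ onto a subset of $\frac12\overline{\mathbb B}$, and $\chi(z_0)=0$.

Choose $r\in(0,\frac12)$, depending only on $\varepsilon$, with $k_{\mathbb B}(0,a)<\varepsilon/2$ on $r\mathbb B$. Then
$$\alpha_j=\chi\circ\ell_{n_j}\circ\phi_j:r\mathbb B\to\tfrac12\overline{\mathbb B}$$
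is holomorphic and fixes $0$. By the Schwarz lemma, $\alpha_j(r^2\mathbb B)\subset\frac r2\mathbb B$. Pass to a subsequence with $\alpha_j\to\alpha$.

Suppose $a=\chi(\ell_ny)\in r\mathbb B$. The points $a_j=\phi_j^{-1}f^{n_j-n}y$ tend to $a$ and satisfy $\alpha_j(a_j)=a$. Therefore
$$\alpha(a)=a\quad\text{for }a\in\chi(W)\cap r\mathbb B.\tag{5}$$
It follows that $\alpha\circ\alpha_j=\alpha_j$ on $r^2\mathbb B$, and hence $\alpha\circ\alpha=\alpha$ there.

The set $M=\{a\in r^2\mathbb B:\alpha(a)=a\}$ is a closed, possibly disconnected, complex submanifold of $r^2\mathbb B$. To see this, centre the coordinates at a point of $M$, and let $\Pi$ be the differential of $\alpha$ there. The map $\Pi\alpha+(I-\Pi)(\mathrm{id}-\alpha)$ has differential $I$ and conjugates $\alpha$ to the linear projection $\Pi$.

Fix $a\in M$. For large $j$, the map $\alpha_j$ sends a fixed neighbourhood of $a$ in $M$ into $\chi(W)\cap r^2\mathbb B$, which lies in $M$ by (5). These restrictions converge to the identity. So for large $j$ they have a holomorphic inverse $\sigma$ near $a$, and
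$$\chi\circ\ell_{n_j}\circ(\phi_j\circ\sigma)=\mathrm{id}\quad\text{near }a\text{ in }M.\tag{6}$$
In particular, $M=\chi(W)\cap r^2\mathbb B$. By (4), the closed $d$-ball of radius $\varepsilon r^2/2$ about $z_0$ is compact. If $\inf b_X>0$, this radius can be chosen independently of $x$. Since $\tau$ is an isometry, $(Z,d)$ is then complete.

**Step 3: the complex structure.** Call a homeomorphism $\chi$ from an open subset of $Z$ onto a complex manifold *good* if:

- every $\chi\circ\ell_n$ is holomorphic;
- locally, $\chi^{-1}=\ell_m\circ s$ for some $m$ and some holomorphic map $s$ into $X$.

Step 2 gives good charts at all points of $\ell(X)$. Composing with powers of $\tau$ gives them at all points of $Z$. Any two are compatible, since locally $\chi'\circ\chi^{-1}=(\chi'\circ\ell_m)\circ s$.

Thus $Z$ is a complex manifold, and a map $g$ from $Z$ to a complex manifold is holomorphic if and only if every $g\circ\ell_n$ is. In particular $\tau\in\operatorname{Aut}Z$, and $(Z,\ell,\tau)$ is a semi-model. Step 2 with $a=0$, together with $\ell_m=\ell_{m+1}\circ f$, also shows that
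$$\ell_m\text{ is a submersion at }f^mx\text{ for all sufficiently large }m.\tag{7}$$

Suppose $h\circ f=\varphi\circ h$, where $h:X\to\Lambda$ is holomorphic, $\Lambda$ is hyperbolic and $\varphi\in\operatorname{Aut}\Lambda$. Then
$$k_\Lambda(\varphi^{-n}hx,\varphi^{-m}hy)=k_\Lambda(hf^{j-n}x,hf^{j-m}y)\le k_X(f^{j-n}x,f^{j-m}y).$$
So $g(\ell_nx)=\varphi^{-n}h(x)$ is well defined. It is holomorphic and satisfies $g\ell=h$ and $g\tau=\varphi g$. This is the universal property.

**Step 4: $k_Z=d$.** Applying the holomorphic map $\ell_j$ to $f^{j-n}x$ and $f^{j-m}y$ gives $k_Z\le d$.

Conversely, let $\psi$ be a holomorphic map from a neighbourhood of $\overline{\mathbb D}$ to $Z$. By Step 3 and compactness, there is a single $m$ such that, near each $\zeta_0\in\overline{\mathbb D}$, we can write $\psi=\ell_m\circ s$ with $s$ holomorphic. For each $\zeta_0$ choose
$$0<\varepsilon<\liminf_jb_X(f^{n_j}s(\zeta_0))$$
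and a disc about $\zeta_0$ that $s$ maps into $B_X(s(\zeta_0),\varepsilon/4)$. Take a finite subcover $(U_i)$, with $U_0$ the disc chosen at $0$, and let $s_i$ be the corresponding lifts.

Put $s_i^j=f^{n_j}\circ s_i$. Since $\ell_ms_i=\ell_ms_k$ on overlaps, $k_X(s_i^j,s_k^j)\to0$ there. Lemma 2 provides discs $\psi^j$ in $X$. For $\zeta\in D_i$ and $\zeta'\in D_k$,
$$d(\psi\zeta,\psi\zeta')=\lim_j k_X(s_i^j\zeta,s_k^j\zeta')=\lim_j k_X(\psi^j\zeta,\psi^j\zeta')\le k_{\mathbb D}(\zeta,\zeta').$$
By dilation, this holds for every holomorphic $\psi:\mathbb D\to Z$. Hence $d\le k_Z$. So $Z$ is hyperbolic, the semi-model is canonical, and the first identity in (1) holds.

**Step 5: the remaining identities.** From $\ell=\ell_nf^n$ we get $\ell^*\kappa_Z\le(f^n)^*\kappa_X$.

For the reverse inequality, take $\psi$ as in Step 4 with $\psi(0)=\ell(x)$ and $t\psi'(0)=d\ell_x(v)$, where $t>0$. By (7), for large $m$ we can choose $s_0$ with $s_0(0)=f^mx$ and $ts_0'(0)=df^m_x(v)$. The jet condition in Lemma 2 gives $((f^{n_j+m})^*\kappa_X)(x,v)\le2t$. Taking the infimum over $\psi$ proves the second identity.

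Finally, [AB, Proposition 2.7] states that, for every holomorphic self-map,
$$c(f)=\lim_m\frac1m\lim_nk_X(f^nx,f^{n+m}x).$$
The inner limit is $k_Z(\ell x,\tau^m\ell x)$, so $c(f)=c(\tau)$. ∎

**Remark 3.** For existence and (1), it suffices that $f|_A$ be non-collapsing on some invariant domain $A$ that every orbit enters. Extend $\ell$ to $f^{-n}(A)$ by $\tau^{-n}\ell f^n$. The universal property extends by the identity theorem. The identities (1) follow from $\ell^*k_Z\le\lim(f^n)^*k_X\le\lim(f^n)^*k_A=\ell^*k_Z$ and its analogue for $\kappa$.

## 4. Proof of Theorem B

Let $\mathcal P$ be the cone of holomorphic maps $X\to\mathbb H$, and fix $x_0\in X$. The set $\{F\in\mathcal P:F(x_0)=1\}$ is compact. Also,
$$e^{C_X(x,y)}=\sup_{F\in\mathcal P}\frac{\operatorname{Re}F(y)}{\operatorname{Re}F(x)}.\tag{8}$$
Indeed, $\log(\operatorname{Re}\zeta'/\operatorname{Re}\zeta)\le k_{\mathbb H}(\zeta,\zeta')$, with equality after a suitable automorphism of $\mathbb H$.

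If $\Theta\circ f=\mu\Theta$, then (8) gives $C_X(x_0,f^nx_0)\ge n|\log\mu|$. This proves necessity.

For sufficiency, put $r=e^{\gamma(f)}$. If $r=1$, a constant is a solution. If $r>1$, it is enough to solve the equation for $\mu=r$, because the principal powers $\Theta^t$ with $-1\le t\le1$ then give the other multipliers.

For $s>r$, define $R_s:\mathcal P\to\mathcal P$ by
$$R_sF=\sum_{n\ge0}s^{-n}F\circ f^n.$$
The series converges locally uniformly, because
$$|F(f^ny)|\le|F(x_0)|\exp\big(C_X(x_0,f^nx_0)+C_X(x_0,y)\big).$$
Let $M_s=\sup_{F\in\mathcal P}\operatorname{Re}R_sF(x_0)/\operatorname{Re}F(x_0)$, which is finite by (8). We have
$$R_s^2F=\sum_n(n+1)s^{-n}F\circ f^n,\qquad C_X(x_0,f^nx_0)\ge n\log r.$$
So (8) gives $M_s^2\ge(n+1)(r/s)^n$ for every $n$. Hence $M_s\to\infty$ as $s\downarrow r$.

Choose $F_s\in\mathcal P$ with $F_s(x_0)=1$ and $N_s:=\operatorname{Re}R_sF_s(x_0)\ge M_s/2$. Put
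$$H_s=\big(R_sF_s-i\operatorname{Im}R_sF_s(x_0)\big)/N_s.$$
Then $H_s\in\mathcal P$, $H_s(x_0)=1$, and
$$\operatorname{Re}H_s\circ f=s\operatorname{Re}H_s-\frac{s}{N_s}\operatorname{Re}F_s.$$
By compactness, as $s\downarrow r$ the last term tends to $0$, and $H_s$ has a limit point $H\in\mathcal P$. It satisfies $H\circ f=rH+ib$ for some real $b$. Then $\Theta=H+ib/(r-1)$ is a solution.

Now let $\Theta$ be any solution with $\mu>1$. The set $\Lambda=\bigcup_n\mu^{-n}\Theta(X)$ satisfies $\mu\Lambda=\Lambda$. Suppose it omits $p\in\mathbb H$. Then $\Theta$ maps into $Y=\mathbb H\setminus\mu^{\mathbb Z}p$.

The hyperbolic density $\varrho$ of $Y$ satisfies $\varrho(\zeta)>1/\operatorname{Re}\zeta$. So $|\zeta|\varrho(\zeta)>1$. This continuous function is invariant under $\zeta\mapsto\mu\zeta$, and it tends to infinity at the punctures and as $\arg\zeta\to\pm\pi/2$. It is therefore at least $1+\eta$ for some $\eta>0$. Consequently
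$$k_X(x,f^nx)\ge k_Y(\Theta x,\mu^n\Theta x)\ge(1+\eta)\,n\log\mu.$$
Thus $c(f)>\log\mu$, which proves the last assertion. ∎

The two rates can differ. For $X=\mathbb H\setminus2^{\mathbb Z}$ and $f(\zeta)=2\zeta$, removability of the punctures gives $\gamma(f)=\log2$, while the last argument gives $c(f)>\log2$.

## 5. Proof of Theorem C

Call a convex domain *proper* if it contains no complex line. We use two standard facts.

- A proper convex domain $D$ is complete hyperbolic (Barth) and satisfies $C_D=k_D$ (Lempert). See [JP], and [BS] for unbounded domains.
- For any $p_j\in D$ there are affine automorphisms $A_j$ such that, along a subsequence, $A_jD$ converges in the local Hausdorff sense to a proper convex domain $\Omega$, and $A_jp_j\to p\in\Omega$ [Fr]. Whenever proper convex domains $D_j$ converge in this sense to a proper convex domain $\Omega$, each compact subset of $\Omega$ eventually lies in $D_j$, and $k_{D_j}\to k_\Omega$ locally uniformly [Z1].

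By case 2 of the introduction, $\inf b_D>0$. So Theorem A gives a canonical semi-model $(Z,\ell,\tau)$ with $Z$ complete.

**Lemma 4.** *Suppose $n_j\to\infty$ and $D_j=A_jD\to\Omega$, where the $A_j$ are affine automorphisms and $\Omega$ is proper convex. Suppose $k_{D_j}(A_jf^{n_j}x_0,p)$ is bounded for some $x_0\in D$ and $p\in\Omega$. Then, along a subsequence,*
$$\chi(\ell_ny)=\lim_jA_jf^{n_j-n}y$$
*defines a biholomorphism of $Z$ onto a holomorphic retract of $\Omega$.*

*Proof.* For fixed $R$ and large $j$, the connected set $B_{D_j}(p,R)$ misses the compact sphere $\{k_\Omega(p,\cdot)=R+1\}$. So it lies in $B_\Omega(p,R+1)$. Also,
$$k_{D_j}(A_jf^{n_j-n}y,A_jf^{n_j}x_0)\le k_D(y,f^nx_0).$$
Montel's theorem gives a subsequence along which $A_jf^{n_j-n}$ converges, for every $n$, to a map $\chi_n:D\to\Omega$. We have $k_\Omega(\chi_ny,\chi_my')=k_Z(\ell_ny,\ell_my')$. Hence $\chi$ is well defined, and it is holomorphic by Step 3 of Section 3.

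The maps $\beta_j=\ell_{n_j}A_j^{-1}:D_j\to Z$ send $A_jf^{n_j}x_0$ to $\ell(x_0)$. Since $Z$ is complete hyperbolic, a subsequence converges to some $\beta:\Omega\to Z$. From $\beta_j(A_jf^{n_j-n}y)=\ell_ny$ we get $\beta\circ\chi=\mathrm{id}$. So $\chi\circ\beta$ is a retraction onto $\chi(Z)$. ∎

Applying the second fact with $p_j=f^jx_0$, and then Lemma 4, shows that $Z$ is a retract of a proper convex domain.

Conversely, let $\rho$ be a holomorphic retraction of a proper convex domain $\Omega$. If $h\rho=\varphi h$ with $\varphi$ an automorphism, then $\rho^2=\rho$ gives $h=h\rho=\varphi h$. So $(\rho(\Omega),\rho,\mathrm{id})$ is the canonical semi-model of $\rho$.

Finally, $C_D=k_D$ gives $\gamma(f)=c(f)$, and Theorem B yields the last assertion. ∎

## 6. Proof of Theorem D

### Step 1: scaling

By [Z1], $(D,k_D)$ is a proper geodesic Gromov hyperbolic space with Gromov compactification $\overline D$. An orbit $x_n=f^nx_0$ satisfies
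$$c(f)|n-m|\le k_D(x_n,x_m)\le k_D(x_0,x_1)|n-m|.\tag{9}$$
It is thus a quasi-geodesic ray and converges to some $\xi\in\partial D$. The point $\xi$ does not depend on $x_0$, since any two orbits stay at bounded distance.

By Yu's theorem [Y] (see also [AF]), there are affine coordinates $(z,w)\in\mathbb C\times\mathbb C^{q-1}$ centred at $\xi$, with the positive $z$-axis as inner normal, in which $D$ has a defining function
$$-\operatorname{Re}z+P(w)+o\Big(|z|+\sum|w_i|^{m_i}\Big).$$
Here $m_i\ge2$, and $P\ge0$ is a convex polynomial that vanishes on no complex line and satisfies $P(\delta_tw)=tP(w)$. The dilations are
$$\delta_tw=(t^{1/m_i}w_i)_i,\qquad\delta_t(z,w)=(tz,\delta_tw).$$

A convex function bounded on a line is constant on all parallel lines. So $P$ is unbounded on every complex line. Put
$$u(z,w)=\operatorname{Re}z-P(w),\qquad\Omega=\{u>0\},\qquad e_t=(t,0).$$
Then $\Omega$ is proper convex, $\delta_t\in\operatorname{Aut}\Omega$, and $\delta_{1/t}D\to\Omega$ as $t\to0$.

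Comparison with the half-space $\{\operatorname{Re}z>0\}\supset D$ and with an inner tangent disc gives $k_D(e_t,e_{t'})=|\log(t/t')|+O(1)$ for small $t,t'$. Quasi-geodesic rays with the same endpoint are at finite Hausdorff distance. So the orbit and the normal segment are at Hausdorff distance less than some $C$. Choose $t_n$ with $k_D(x_n,e_{t_n})\le C$. Then $t_n\to0$.

Write $x^1$ for the first coordinate of $x$. Since $0<\operatorname{Re}x_n^1\to0$, there are $n_j\to\infty$ with $\operatorname{Re}x^1_n\le\operatorname{Re}x^1_{n_j}$ for all $n\ge n_j$. Apply Lemma 4 with $A_j=\delta_{1/t_{n_j}}$ and $p=e_1$. This identifies $Z$ with the image of a retraction $\rho$ of $\Omega$. For $m\in\mathbb Z$ put
$$y_m=\tau^m\ell(x_0)=\lim_jA_jx_{n_j+m}.$$
By the choice of $n_j$,
$$u(y_m)\le\operatorname{Re}y_m^1\le\operatorname{Re}y_0^1\qquad(m\ge0).\tag{10}$$

Fix $t>0$. For large $j$, the point $e_{tt_{n_j}}$ is within distance $C$ of some $x_{n_j+h_j}$. The integers $h_j$ are bounded by (9). Passing to the limit along a subsequence, $e_t$ is within $k_\Omega$-distance $C$ of some $y_m$.

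Call a holomorphic $G:\Omega\to\Omega$ *axial* if $\sup_{t>0}k_\Omega(G(e_t),e_t)<\infty$. Equivalently, $\delta_{1/t}G(e_t)$ stays in a compact subset of $\Omega$. The maps $G_i=\tau^i\circ\rho$, for $i\in\mathbb Z$, are axial, because
$$k_\Omega(G_ie_t,e_t)\le2C+k_Z(y_i,y_0).$$

### Step 2: axial maps

**Lemma 5.** *Each axial map $G=(G^1,G')$ has a number $a=a(G)>0$ with these properties.*

1. *$u\circ G\ge au$.*
2. *If equality holds at $(z_0,w)$, then $G(z,w)=G(z_0,w)+(a(z-z_0),0)$ whenever $\operatorname{Re}z>P(w)$.*
3. *$k_\Omega(G(e_t),e_{at})\to0$ as $t\to\infty$. Consequently $a(G\circ H)=a(G)a(H)$ for axial $G$ and $H$.*

*Proof.* We use the Julia–Wolff theorem: a holomorphic $F:\mathbb H\to\mathbb H$ satisfies
$$\lim_{t\to+\infty}F(t)/t=\inf_\zeta\operatorname{Re}F(\zeta)/\operatorname{Re}\zeta.$$
Put $a=\lim_{t\to\infty}G^1(e_t)/t$. Axiality gives $a>0$, and $G'(e_t)=O(t^{1/2})$ as $t\to\infty$.

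(1) Let $l$ be a complex affine function with $\operatorname{Re}l\le P$, and put $L(z,w)=z-l(w)$. Then $L\circ G$ maps $\Omega$ into $\mathbb H$, and $LG(e_t)/t\to a$. For fixed $w$, applying $\delta_{1/t}$ shows that $k_\Omega((t+P(w),w),e_t)\to0$. Hence $LG(t+P(w),w)/t\to a$. The Julia–Wolff theorem gives $\operatorname{Re}LG\ge au$. By convexity, $u=\min_L\operatorname{Re}L$, which proves (1).

(2) Choose $l$ so that $\operatorname{Re}l$ supports $P$ at $G'(z_0,w)$. The nonnegative harmonic function $\operatorname{Re}LG(\cdot,w)-au(\cdot,w)$ vanishes at $z_0$, so it vanishes identically. Since $au\le u\circ G\le\operatorname{Re}LG$, the map $G'(\cdot,w)$ takes values in $E=\{P=\operatorname{Re}l\}$.

The set $E$ is convex and real algebraic, so it is a real affine subspace. It contains no complex line, since on such a line $P$ would be affine and nonnegative, hence constant. A holomorphic map into such a subspace is constant. So $G'(\cdot,w)$ is constant, and then so is $G^1(z,w)-az$.

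(3) The maps $\delta_{1/t}G\delta_t$ are axial with a common bound, so they form a relatively compact family. Any limit $\widehat G$ as $t\to\infty$ is axial and satisfies $\widehat G^1(e_s)=as$. Thus $a(\widehat G)=a$. Since $P\ge0$, equality holds in (1) for $\widehat G$ at $e_s$.

By (2), $\widehat G(e_s)=(as,b)$ with $b$ constant. Axiality says that $\delta_{1/s}b$ stays bounded as $s\to0$, so $b=0$. Therefore $\delta_{1/t}G(e_t)\to e_a$. Multiplicativity follows from the triangle inequality. ∎

Put $a_1=a(G_1)$. Since $G_iG_{i'}=G_{i+i'}$, we have $a(G_i)=a_1^i$. Part (1) for $G_1$ and $G_{-1}$ gives $u\circ\tau=a_1u$ on $Z$. By (10), $a_1\le1$.

Part (2) now applies to every $G_i$ at every point of $Z$. Taking $i=0$ and $i=1$, we get
$$Z=\{(z,w)\in\Omega:w\in V\},\qquad\tau(z,w)=(a_1z+p(w),g(w))$$
for a set $V\subset\mathbb C^{q-1}$ and maps $p,g$ on $V$. Since $Z$ is a closed submanifold of $\Omega$, the set $V$ is a closed complex submanifold of $\mathbb C^{q-1}$.

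Axiality gives $G_i(e_t)\to0$ as $t\to0$. Hence $0\in V$ and $G_i(e_t)=e_{a_1^it}$. Since $k_Z(e_1,e_t)=|\log t|$, we get $c(\tau)=-\log a_1$. Thus $a_1=\lambda$.

### Step 3: homogeneity

Fix $i$ and put $a=\lambda^i$. Consider holomorphic pairs $(\tilde p,\tilde g)$, with values in $\mathbb C\times\mathbb C^{q-1}$, such that
$$\tilde p(0)=0,\qquad\tilde g(0)=0,\qquad P\circ\tilde g\le aP+\operatorname{Re}\tilde p.\tag{11}$$

Pairs satisfying (11) on $|w|<3R$ are uniformly bounded on $|w|<R$. Indeed, $\operatorname{Re}\tilde p\ge-aP$, so the Borel–Carathéodory inequality bounds $\tilde p$ on $|w|<2R$. Then $\tilde g$ maps that ball into a fixed sublevel set $\{P<C'\}$, which is proper convex and hence complete hyperbolic. Since $\tilde g(0)=0$, the bound follows.

By Lemma 5(1), the pair $\big(G_i^1(t,\cdot)-at,\ G_i'(t,\cdot)\big)$ satisfies (11) on $\{P<t\}$. Let $t\to\infty$ along a subsequence. We obtain an entire pair $(p_i,g_i)$ satisfying (11), such that $g_i$ takes values in $V$ and
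$$\tau^i(z,w)=(\lambda^iz+p_i(w),g_i(w))\quad\text{on }Z.$$

For every $s>0$, the pair $(s^{-1}p_i\circ\delta_s,\ \delta_{1/s}\circ g_i\circ\delta_s)$ also satisfies (11). Each of its Taylor coefficients is a constant times a power of $s$, and is bounded for $s\in(0,\infty)$. So each coefficient is independent of $s$. Therefore
$$p_i\circ\delta_s=s\,p_i,\qquad g_i\circ\delta_s=\delta_s\circ g_i.$$
Since $V$ is the fixed set of $g_0$, it is invariant under the dilations. Moreover, $\tau$ commutes with them.

### Step 4: linearization

Call a map *equivariant* if it commutes with the dilations. An entire equivariant map is a polynomial map whose degree is bounded in terms of the $m_i$. An equivariant holomorphic map between invariant submanifolds through $0$ that is locally biholomorphic at $0$ is globally biholomorphic, because $\delta_s$ contracts every point to $0$ as $s\to0$.

The tangent space $T=T_0V$ is invariant, so there is an equivariant linear projection $\pi:\mathbb C^{q-1}\to T$. Then $\pi|_V$ is a biholomorphism with polynomial inverse. It identifies $Z$ with
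$$\{(z,w)\in\mathbb C\times T:\operatorname{Re}z>P_1(w)\},\qquad P_1=P\circ(\pi|_V)^{-1}.$$

The map $\sigma=\delta_{1/\lambda}\circ\tau$ is now an equivariant polynomial automorphism of $\mathbb C\times T$. It preserves $Z$ and fixes $e_1$. Its powers $\sigma^n$, for $n\in\mathbb Z$, are uniformly bounded near $e_1$ and have bounded degree. So their coefficients are bounded.

Hence $S=d\sigma_0$ has bounded positive and negative powers. It also commutes with the dilations. In a suitable basis of $T$ consisting of eigenvectors of the dilations,
$$S=\operatorname{diag}(1,e^{i\theta_1},\dots,e^{i\theta_\nu}),\qquad\nu=\dim T.$$

Let $\Phi$ be a limit point of $\frac1N\sum_{n=0}^{N-1}S^{-n}\sigma^n$ as $N\to\infty$. Then $\Phi$ is equivariant, $d\Phi_0=I$, and $\Phi\sigma=S\Phi$. So $\Phi$ is a polynomial automorphism, and it has the form $(z+h(w),\phi(w))$. Thus
$$\Phi(Z)=\{\operatorname{Re}z>Q(w)\},\qquad Q=(P_1+\operatorname{Re}h)\circ\phi^{-1},\qquad\Phi\tau\Phi^{-1}=\delta_\lambda S.$$
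The polynomial $Q$ is weighted homogeneous and plurisubharmonic. It is nonnegative because the first coordinate of each $S^{-n}\sigma^n$ has positive real part on $Z$. This is the asserted normal form.

Finally, let $v_j\to\xi$ at bounded distance from the normal segment. Then $k_D(v_j,x_{N_j})$ is bounded for some $N_j\to\infty$. So $\tau^{-N_j}\ell(v_j)$ stays in a compact subset of $Z$. Since $\tau$ is now a linear contraction, $\ell(v_j)\to0$. ∎

## 7. Proof of Theorem E

Put $\mu=e^{2\pi}$ and $B(z)=e^{i\log z}-1$ on $\mathbb H$. Then $B(\mu z)=B(z)$ and $B(1)=0$. Let
$$X=\{(z,v)\in\mathbb C^2:\operatorname{Re}z>|v|^2,\ |B(z)v|<1\},\qquad f(z,v)=(\mu z,v).$$

A Cayley transform maps $X$ onto a subdomain of the ball. The domain $X$ is complete hyperbolic, being the preimage of $\mathbb D$ under a holomorphic function on the Siegel half-space. It deformation retracts onto $\mathbb H\times\{0\}$, which is also a holomorphic retract. So $X$ is contractible, and $f$ is a univalent self-map with $c(f)=2\pi$.

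Both $(\mathbb H,z,\zeta\mapsto\mu\zeta)$ and $(\mathbb D,B(z)v,\mathrm{id})$ are semi-models for $f$. Suppose $(Z,\ell,\tau)$ is canonical. Then there is a holomorphic $g:Z\to\mathbb H\times\mathbb D$ with
$$g(\tau^{-n}\ell(z,v))=(\mu^{-n}z,B(z)v).$$
Its image is
$$S=\{(z,t)\in\mathbb H\times\mathbb D: B(z)\ne0\ \text{ or }\ t=0\}.$$

We claim that $g$ is injective. Any two points of $Z$ can be written as $\tau^{-n}\ell(x)$ and $\tau^{-n}\ell(y)$ with the same $n$. Suppose they have the same image and $x\ne y$. Then $x=(z,v)$ and $y=(z,v')$, with $B(z)=0$. The fibre of $X$ over $\mu^jz$ is a disc of radius $(\mu^j\operatorname{Re}z)^{1/2}$, which tends to infinity. Hence
$$k_Z(\ell x,\ell y)\le k_X(f^jx,f^jy)\to0,$$
and the two points coincide.

Since $g$ is injective, $\dim Z\le2$. Since $S$ has interior points, $\dim Z=2$. By invariance of domain, $S$ is open. But $(1,0)\in S$ is not an interior point of $S$, a contradiction. ∎
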